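\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\e}{\epsilon}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\wn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[KPZ equation with fractional derivatives of white noise]{A short proof of convergence for the KPZ equation with fractional derivatives of white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

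\begin{abstract}
Hoshino proved, using regularity structures, that the KPZ equation driven by a spatial derivative of order $\gamma<1/4$ of space-time mollified white noise converges after a constant is subtracted. We give a short proof by It\^o calculus, which treats all $0\le\gamma<1/4$ at once. After the Cole-Hopf transformation, we cut the Duhamel series at the first time gap longer than the correlation time of the noise. This restores adaptedness, and a single scalar equation determines the renormalization constant. The convergence holds on every finite time interval and for every continuous initial condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a space-time white noise on $\R\times\T$, where $\T=\R/\Z$, and let $\pa_x^\g=-(-\pa_x^2)^{\g/2}$. This paper concerns the equation
\begin{align}\label{eq:kpz}
\pa_th=\pa_x^2h+(\pa_xh)^2+\pa_x^\g\xi
\end{align}
on $[0,\infty)\times\T$. The case $\g=0$ is the growth model of Kardar, Parisi and Zhang \cite{KPZ}. For every $\g\ge0$ the slope $\pa_xh$ is expected to be only a distribution, so its square has to be renormalized.

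Hairer \cite{Hai13,Hai14} did this for $\g=0$. Hoshino \cite{Hos} extended the result to $\g<\frac14$ by the theory of regularity structures. He proves the convergence of the renormalized models in four ranges of $\g$, separated by $\frac1{10}$, $\frac16$ and $\frac3{14}$. General theorems \cite{BHZ,BCCH,CH,HS} can now replace such case-by-case estimates, but their proofs are long.

Our aim is to prove Hoshino's theorem from textbook stochastic calculus. We obtain it in the following form. As usual, H\"older norms in space-time refer to the parabolic distance.

\begin{theo}\label{thm:main}
Let $\rho\in C_c^\infty(\R^2)$ be even in $x$ and have integral $1$. Put $\rho_\e(t,x)=\e^{-3}\rho(\e^{-2}t,\e^{-1}x)$ and $\xi_\e=\xi*\rho_\e$. Let $0\le\g<\frac14$ and $0<\eta<\frac12-\g$. There are constants $C_\e$, depending only on $\e,\g,\rho$, such that $\e^{1+2\g}C_\e\to c_{\g,\rho}\in(0,\infty)$ as $\e\downarrow0$ and the following hold for every $h_0\in C(\T)$.
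\begin{enumerate}
\item The classical solution of
\begin{align}\label{eq:kpze}
\pa_th_\e=\pa_x^2h_\e+(\pa_xh_\e)^2-C_\e+\pa_x^\g\xi_\e,\qquad h_\e(0,\cdot)=h_0,
\end{align}
exists for all times.
\item The solution of the It\^o equation
\begin{align}\label{eq:she}
\pa_tu=\pa_x^2u+u\,\pa_x^\g\xi,\qquad u(0,\cdot)=e^{h_0},
\end{align}
is almost surely continuous and strictly positive on $[0,\infty)\times\T$.
\item For every $T<\infty$, $h_\e$ converges in probability to $h=\log u$, uniformly on $[0,T]\times\T$ and in the $\eta$-H\"older norm on each compact subset of $(0,T]\times\T$. In particular, the limit does not depend on $\rho$.
\end{enumerate}
\end{theo}

This contains \cite[Theorem 1.1]{Hos}, with all survival times infinite. The theorem follows from Propositions \ref{prop:conv} and \ref{prop:pos}. The process $u$ is constructed in Proposition \ref{prop:ito}, and $C_\e$ in Proposition \ref{prop:const}.

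The function $u_\e=e^{h_\e}$ solves the heat equation with potential $V=\pa_x^\g\xi_\e-C_\e$. It\^o calculus does not apply to it directly, because $V$ is correlated over times of order $\e^2$. We get around this by an exact identity $Vu_\e=Mw_\e$. Here $w_\e$ is a slightly delayed version of $u_\e$, and $M$ is an explicit random operator whose kernel is \emph{independent} of the value of $w_\e$ that it multiplies. The operator $M$ has three parts. The first is multiplication by the noise, which now gives an It\^o integral. The second is the mean of $M$. This is a convolution with a measure, and it is negligible once $C_\e$ is chosen to make the total mass zero. The third is again an It\^o integral, of size $\e^{\frac12-2\g}$. All terms of $M$ are bounded together, and the only expectation that we compute is a covariance.

The closest earlier results without regularity structures concern the linear equation. For $\g=0$ on the line, Gu and Tsai \cite{GT} proved convergence of $u_\e(t,x)$ at each point by the Feynman-Kac formula and chaos expansions. Parekh \cite{Par} proved convergence in law to the same limit for more general potentials, and pointed out that the loss of the martingale structure obstructs a direct proof of tightness in continuous functions. Gerencs\'er \cite{Ger} gave a short proof for all $\g<\frac14$, with convergence in $L^2$ of space-time, for mollifiers that are much narrower in time than $\rho_\e$. None of these results implies Theorem \ref{thm:main}.

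Several of our ingredients are known. The Cole-Hopf solution is that of Bertini and Giacomin \cite{BG}. The It\^o equation with rough noise was solved in \cite{HHLNT} on the line and in \cite{Ger} on the torus; we reprove the linear case because we need the estimates. Expanding a random linear equation in the product of the noise strength and the correlation time goes back at least to van Kampen \cite{vK} and Terwiel \cite{Ter}, and cutting at gaps is the usual device of renewal theory. The Clark-Ocone formula was applied to related problems in \cite{GRZ,GT}. The proof of positivity is a simple case of Mueller's argument \cite{Mue}.

Section \ref{sec:notation} fixes notation and proves two elementary lemmas. Section \ref{sec:ito} solves the It\^o equation. In Section \ref{sec:ren} we construct $M$ and $C_\e$, and in Section \ref{sec:est} we estimate the three parts of $M$. The proof is completed in Section \ref{sec:conv}.

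\section{Notations and fractional calculus}\label{sec:notation}

\subsection{Notations}

Fix $T>0$, $p\ge2$ and $\beta\in(\g,\frac14)$, and put $\theta=\frac12-\beta$. Then
\[\g<\beta<\theta<\tfrac12-\g,\]
and $\theta$ can be taken arbitrarily close to $\frac12-\g$. Constants implicit in $\lesssim$ may depend on these parameters and on $\rho$ and $h_0$, but not on $\e$ or on $t\in[0,T]$. We always assume that $\e$ is small, depending on $\g,\rho,p$.

For $z=(t,x)\in\R\times\T$ let $\|z\|_\s=|t|^{1/2}+|x|$, where $|x|$ is the distance to $0$ in $\T$. We write $\cC_\s^\eta$ for the corresponding H\"older space, $\Lambda_t=[0,t]\times\T$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. Random fields on $\Lambda_T$ are jointly measurable and are extended by zero to negative times. We use the two norms
\begin{align*}
\wn{w}_t&=\sup_{z\in\Lambda_t}\|w(z)\|_p+\sup_{0<s\le t,\ x\ne x'}s^{\beta/2}\frac{\|w(s,x)-w(s,x')\|_p}{|x-x'|^\beta},\\
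[v]_t&=\sup_{z\ne z'\in\Lambda_t}\frac{\|v(z)-v(z')\|_p}{\|z-z'\|_\s^\theta}.
\end{align*}
The second is used only when $v(0,\cdot)=0$. In that case $\wn{v}_t\lesssim[v]_t$, and $[v]_t$ does not change if $\Lambda_t$ is replaced by $(-\infty,t]\times\T$. We set $[v]_t=0$ for $t\le0$.

The heat kernel is $P(t,x)=P_t(x)=\sum_{q\in2\pi\Z}e^{-q^2t+iqx}$ for $t>0$, and $P_t=0$ for $t\le0$. The bounds $\|\pa_x^nP_r\|_{L^1(\T)}\lesssim r^{-n/2}$ for $n=0,1,2$ and the heat equation give, for $r>0$ and $s\ge0$,
\begin{align}\label{eq:heat}
\begin{gathered}
\|P_r(\cdot+x)-P_r\|_{L^1}\lesssim1\wedge\frac{|x|}{\sqrt r},\qquad
\|P_{r-s}-P_r\|_{L^1}\lesssim1\wedge\frac sr,\\
\|P_r(\cdot+x)+P_r(\cdot-x)-2P_r\|_{L^1}\lesssim1\wedge\frac{|x|^2}{r}.
\end{gathered}
\end{align}
Let $\bar u$ solve the heat equation with initial value $e^{h_0}$. The first bound in \eqref{eq:heat} shows that $\wn{\bar u}_T<\infty$.

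\subsection{Fractional derivatives and the heat kernel}

The operator $\pa_x^\g$ multiplies $e^{iqx}$ by $-|q|^\g$, where $0^0=1$. Put $\|f\|_{H^\g}^2=\|f\|_{L^2}^2+\|\pa_x^\g f\|_{L^2}^2$. We regard $\rho_\e$ as a function on $\R\times\T$ and set $\phi=\pa_x^\g\rho_\e$.

\begin{lemm}\label{lem:frac}
We have $\|\phi\|_{L^1}\lesssim\e^{-\g}$ and $\|\phi\|_{L^2}\lesssim\e^{-\frac32-\g}$. For deterministic $g\in H^\g$ and $0<s\le t$,
\begin{align}\label{eq:product}
\big\|\,\|g\,w(s,\cdot)\|_{H^\g}\big\|_p^2\lesssim\big(\|g\|_{H^\g}^2+s^{-\beta}\|g\|_{L^2}^2\big)\wn{w}_t^2.
\end{align}
\end{lemm}

\begin{proof}
For $\g=0$ this follows from scaling and Minkowski's inequality. For $\g>0$, a computation on Fourier modes gives constants $a_\g,b_\g$ such that
\[\pa_x^\g f=a_\g\int_\R\frac{f(\cdot+r)-f}{|r|^{1+\g}}dr,\qquad
\|\pa_x^\g f\|_{L^2}^2=b_\g\int_\R\frac{\|f(\cdot+r)-f\|_{L^2}^2}{|r|^{1+2\g}}dr.\]
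The first formula gives the bounds on $\phi$, since a spatial shift by $r$ changes $\rho_\e$ by $O(\e^{-3+3/n}(1\wedge|r|/\e))$ in $L^n$ for $n=1,2$. For $f=g\,w(s,\cdot)$ we have
\[\|f(x+r)-f(x)\|_p\le\big(|g(x+r)-g(x)|+|g(x)|s^{-\beta/2}(1\wedge|r|)^\beta\big)\wn{w}_t.\]
Since $\beta>\g$, the second formula and Minkowski's inequality in $L^{p/2}(\Omega)$ give \eqref{eq:product}.
\end{proof}

For $z\in\Lambda_T$ let $G_z=\ind_{\Lambda_T}P(z-\cdot)$. Note that $G_{(0,x)}=0$. For $y=(s,x)$ with $s\ge0$, let
\[\Delta_yf=\tfrac12f(\cdot-(s,x))+\tfrac12f(\cdot-(s,-x))-f.\]

\begin{lemm}\label{lem:heat}
Let $z_1,z_2\in\Lambda_T$, $G=G_{z_1}-G_{z_2}$ and $\ell=\|z_1-z_2\|_\s$. For fixed $b\in(0,2)$,
\begin{gather}
\|G\|_{L^1}\lesssim\ell,\qquad\|\Delta_yP\|_{L^1(\Lambda_T)}\lesssim\|y\|_\s^b,\label{eq:L1}\\
\int_0^T\big(\|G(s,\cdot)\|_{H^\g}^2+s^{-\beta}\|G(s,\cdot)\|_{L^2}^2\big)ds\lesssim\ell^{2\theta}.\label{eq:L2}
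\end{gather}
\end{lemm}

\begin{proof}
By \eqref{eq:heat}, the two norms in \eqref{eq:L1} are bounded by multiples of $\int_0^T\ell r^{-1/2}dr$ and $\int_0^T\|y\|_\s^br^{-b/2}dr$ respectively.

For \eqref{eq:L2}, write $z_i=(t_i,x_i)$ and assume $t_1\le t_2$. If $s<t_1$, the $q$-th Fourier coefficient of $G(s,\cdot)$ is $O((|q|\ell)^\theta e^{-q^2(t_1-s)})$. If $t_1<s<t_2$, it has modulus $e^{-q^2(t_2-s)}$, and $t_2-s\le\ell^2$. Put $r=t_1$ in the first case and $r=t_2$ in the second. Summing over $q$, we get for $\alpha\in\{0,\g\}$
\[\|G(s,\cdot)\|_{H^\alpha}^2\lesssim\ell^{2\theta}(r-s)^{-\frac12-\theta-\alpha}=\ell^{2\theta}(r-s)^{\beta-\alpha-1}.\]
Both $\int_0^r(r-s)^{\beta-\g-1}ds$ and $\int_0^rs^{-\beta}(r-s)^{\beta-1}ds$ are bounded for $r\le T$.
\end{proof}

\section{The It\^o equation}\label{sec:ito}

\subsection{Tools from stochastic calculus}

Let $\cF_t$ be the completed $\sigma$-field generated by $\xi$ on $(-\infty,t]\times\T$. A field $w$ is called \emph{$a$-adapted} if each $w(t,x)$ is $\cF_{t+a}$-measurable. We use the following standard facts; see \cite{DPZ,Nua,Wal}.

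For $0$-adapted $H$, the Burkholder-Davis-Gundy and Minkowski inequalities give
\begin{align}\label{eq:bdg}
\Big\|\int H\,d\xi\Big\|_p\lesssim\big\|\,\|H\|_{L^2(\R\times\T)}\big\|_p\le\Big(\int\|H(z)\|_p^2dz\Big)^{1/2}.
\end{align}
If $H$ depends on a parameter and its norm in $L^2(\Omega\times\R\times\T)$ is integrable in that parameter, then the two integrals can be exchanged (stochastic Fubini theorem). For $g_i\in L^2(\R\times\T)$ and $V_i=\int g_i\,d\xi-c$, the Clark-Ocone formula reads
\begin{align}\label{eq:co}
\prod_{j=0}^kV_j-\E\prod_{j=0}^kV_j=\sum_{i=0}^k\int g_i(t,x)\,\E\Big[\prod_{j\ne i}V_j\,\Big|\,\cF_t\Big]\,\xi(dt,dx).
\end{align}
Kolmogorov's criterion says that if $v(0,\cdot)=0$, $[v]_T<\infty$ and $0<\eta<\theta-3/p$, then $v$ has a continuous version and
\begin{align}\label{eq:kol}
\big\|\,\|v\|_{\cC_\s^\eta(\Lambda_T)}\big\|_p\lesssim[v]_T.
\end{align}
Finally, by Fernique's theorem, the supremum norm of a continuous Gaussian field on $\Lambda_T$ has all exponential moments.

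\subsection{Existence and uniqueness}

Let $\cX^a$ be the Banach space of $a$-adapted fields $v$ on $\Lambda_T$, modulo modification, with $v(0,\cdot)=0$ and $[v]_T<\infty$. The next lemma will be applied both to \eqref{eq:she} and to its approximations.

\begin{lemm}\label{lem:inverse}
\begin{enumerate}
\item Let $0<r\le1$. If $[v]_t\le\Gamma$ and $\sup_{z\in\Lambda_t}\|v(z)\|_p\le\Gamma r^\theta$, then $\wn{v}_t\lesssim\Gamma r^{\theta-\beta}$.
\item Let $L:\cX^a\to\cX^a$ be linear, with $[Lv]_t\le\Gamma\wn{v}_t$ for all $v$ and all $t\le T$. Then $1-L$ is invertible, and the norm of its inverse is bounded in terms of $\Gamma,T,\beta$ only.
\end{enumerate}
\end{lemm}

\begin{proof}
Part (1) follows from $r^\theta\wedge|x|^\theta\le r^{\theta-\beta}|x|^\beta$. For (2), put $\tilde v(s,x)=v(s-r^2,x)$. Then $\wn{\tilde v}_t\lesssim[v]_{t-r^2}$, and (1) gives $\wn{v-\tilde v}_t\lesssim r^{\theta-\beta}[v]_t$. Hence
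\[[Lv]_t\le C\Gamma\big(r^{\theta-\beta}[v]_t+[v]_{t-r^2}\big),\qquad C=C(T,\beta).\]
Choose first $r$ and then $\kappa>0$ so that $C\Gamma(r^{\theta-\beta}+e^{-\kappa r^2})\le\frac12$. Then $L$ has norm at most $\frac12$ for the equivalent norm $\sup_{0\le t\le T}e^{-\kappa t}[v]_t$.
\end{proof}

Let $\cH=L^p(\Omega;L^2(\R;H^\g))$. For $0$-adapted $F\in\cH$, the It\^o integral of $F$ against $\pa_x^\g\xi$ is $J(F)=\int\pa_x^\g F\,d\xi$. By \eqref{eq:bdg}, \eqref{eq:product} and \eqref{eq:L2},
\begin{align}\label{eq:J}
\|J(F)\|_p\lesssim\|F\|_\cH,\qquad\|(G_{z_1}-G_{z_2})w\|_\cH\lesssim\|z_1-z_2\|_\s^\theta\,\wn{w}_t\quad(z_1,z_2\in\Lambda_t).
\end{align}
For $0$-adapted $w$ define $Iw(z)=J(G_zw)$. Equation \eqref{eq:she} is understood in the mild form $u=\bar u+Iu$.

\begin{prop}\label{prop:ito}
There is a unique $v\in\cX^0$ such that $u=\bar u+v$ solves \eqref{eq:she}. It does not depend on $p$ or $\beta$, is consistent in $T$, and has a continuous version.
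\end{prop}

\begin{proof}
By \eqref{eq:J}, $[Iw]_t\lesssim\wn{w}_t$. So Lemma \ref{lem:inverse} gives the unique solution $v=(1-I)^{-1}I\bar u$. The space $\cX^0$ decreases as $p$ and $\theta$ increase, so the other claims follow from uniqueness and \eqref{eq:kol}.
\end{proof}

\section{Renormalization}\label{sec:ren}

Choose $\delta_0>0$ such that $\rho$ is supported in $\{|t|<\delta_0/2\}$, and put
\[\zeta=\pa_x^\g\xi_\e=\xi*\phi,\qquad\delta=\delta_0\e^2,\qquad\sigma=\e^{-\frac32-\g},\qquad\lambda=\e^2\sigma=\e^{\frac12-\g}.\]
The field $\zeta$ is smooth, stationary, centered and Gaussian, and its law is invariant under $x\mapsto-x$. Its variance is $O(\sigma^2)$ by Lemma \ref{lem:frac}. Moreover, $\zeta(t,\cdot)$ depends only on the noise at times within $\delta/2$ of $t$.

\subsection{Resummation of the Duhamel series}

Let $V=\zeta-c$, where for now $c$ is any constant with $|c|\le\sigma$. The linear equation
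\begin{align}\label{eq:ue}
\pa_tu_\e=\pa_x^2u_\e+Vu_\e,\qquad u_\e(0,\cdot)=e^{h_0},
\end{align}
has a unique global classical solution. By the maximum principle it is positive, and
\begin{align}\label{eq:max}
|\log u_\e|\le\|h_0\|_{L^\infty}+T\|V\|_{L^\infty(\Lambda_T)}\quad\text{on }\Lambda_T.
\end{align}
Put $v_\e=u_\e-\bar u=P*(Vu_\e)$. By \eqref{eq:max} and Fernique's theorem, $\|Vu_\e(z)\|_p$ is bounded on $\Lambda_T$ for each fixed $\e$. Hence $v_\e\in\cX^{\delta/2}$ by \eqref{eq:L1}.

We cut the heat kernel at time $\delta$. Define
\[K=P\,\ind_{\{t<\delta\}},\qquad Sv(t,x)=\int_\T P_\delta(x')\,v(t-\delta,x-x')\,dx'.\]
The point of this definition is that \emph{$S$ maps $\frac\delta2$-adapted fields to $(-\frac\delta2)$-adapted fields}. We also have
\begin{align}\label{eq:S}
\wn{Sv}_t\lesssim\wn{v}_t,\qquad\wn{Sv-v}_T\lesssim\e^{\theta-\beta}[v]_T.
\end{align}
For the first bound, use \eqref{eq:heat} at times $s\le2\delta$ and $s\le2(s-\delta)$ at later times. The second follows from Lemma \ref{lem:inverse}(1), since $[Sv]_T\le[v]_T$ and $\|Sv(z)-v(z)\|_p\lesssim\e^\theta[v]_T$.

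A \emph{chain} of length $k\ge0$ is a sequence $\y=(y_0,\dots,y_k)$ of points $y_j=(s_j,x_j)\in\R\times\T$ with $y_0=0$ and $0<s_j-s_{j-1}<\delta$. Set
\[\mu_k(d\y)=\prod_{j=1}^kK(y_j-y_{j-1})\,dy_j,\qquad X_\y(z)=\prod_{j=0}^kV(z-y_j),\]
where $\mu_0$ is the unit mass on the only chain of length $0$. Define
\begin{align}\label{eq:M}
Mw(z)=\sum_{k\ge0}\int X_\y(z)\,w(z-y_k)\,\mu_k(d\y).
\end{align}

\begin{lemm}\label{lem:resum}
We have $v_\e=P*M(\bar u+Sv_\e)$.
\end{lemm}

\begin{proof}
Let $f=Vu_\e$ and $w_\e=\bar u+Sv_\e$. The semigroup property gives $(P-K)*f=Sv_\e$. Hence $u_\e=w_\e+K*f$, and so
\[f=Vw_\e+V\,(K*f).\]
Iterating this identity produces the first $n$ terms of $Mw_\e$ and a remainder. Since the times are ordered, the remainder is at most $\|f\|_{L^\infty}(T\|V\|_{L^\infty})^n/n!$, with norms taken on $\Lambda_T$. Thus $f=Mw_\e$.
\end{proof}

All terms of \eqref{eq:M} are controlled by the quantity
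\[B(\y)=\Big\|\prod_{j=0}^k\big(\sigma+|\zeta(-y_j)|\big)\Big\|_p.\]
Indeed, let $X_\y^i(z)$ be the product $X_\y(z)$ without its $i$-th factor. By stationarity and $|c|\le\sigma$,
\begin{align}\label{eq:XB}
\|X_\y(z)\|_p\le B(\y),\qquad\|X_\y^i(z)\|_p\le\sigma^{-1}B(\y).
\end{align}

\begin{lemm}\label{lem:chain}
There is a constant $A=A(\g,\rho,p)$ such that, for all $k\ge1$,
\[\int\big(1+\e^{-2}\|y_k\|_\s^2\big)B(\y)\,\mu_k(d\y)\le\sigma(A\lambda)^k.\]
\end{lemm}

\begin{proof}
Put $Y=1+|\zeta|/\sigma$ and $A_0=\sup_\e\|e^{Y(0)}\|_{3p}<\infty$. For $0\le l<k$, let $n_l$ be the number of indices $j\ge1$ with $s_j\in[l\delta,(l+1)\delta)$, and let $Z_l$ be the product of the corresponding factors $Y(-y_j)$. H\"older's inequality and $Y^n\le n!\,e^Y$ give $\|Z_l\|_{3p}\le A_0\,n_l!$. The $Z_l$ with even $l$ are independent, and so are those with odd $l$. Therefore
\[B(\y)\le\sigma^{k+1}\|Y(0)\|_{3p}\Big\|\prod_{l\text{ even}}Z_l\Big\|_{3p}\Big\|\prod_{l\text{ odd}}Z_l\Big\|_{3p}\le(A_0\sigma)^{k+1}\prod_ln_l!.\]
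For fixed times, the spatial part of $\mu_k$ is a probability measure under which $x_k$ has density $P_{s_k}$. So the spatial mean of $\|y_k\|_\s^2$ is at most $6s_k\le6k\delta$. The ordered times with given $(n_l)$ have Lebesgue measure at most $\delta^k/\prod_ln_l!$, and there are at most $4^k$ choices of $(n_l)$. Hence the integral is at most $(1+6k\delta_0)(A_0\sigma)^{k+1}(4\delta)^k$. Since $\sigma\delta=\delta_0\lambda$, the lemma follows.
\end{proof}

\subsection{The renormalization constant}

Let $m$ be the signed measure on $[0,\infty)\times\T$ defined by
\[\int f\,dm=\sum_{k\ge0}\int f(y_k)\,\E[X_\y(0)]\,\mu_k(d\y).\]
It is finite by Lemma \ref{lem:chain}. It is invariant under $x\mapsto-x$, because $K$ and the law of $\zeta$ are. The term $k=0$ is a point mass at the origin, so Lemma \ref{lem:chain} also gives
\begin{align}\label{eq:m}
\int\|y\|_\s^\alpha\,|m|(dy)\lesssim\e^\alpha\sigma\lambda=\e^{\alpha-1-2\g}\qquad(0<\alpha\le2).
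\end{align}

\begin{prop}\label{prop:const}
For small $\e$ there is $C_\e\in[0,\sigma]$, depending only on $\e,\g,\rho$, such that $m$ has total mass zero when $c=C_\e$. With $\hat\rho(\omega,q)=\int\rho(t,x)e^{-i\omega t-iqx}dtdx$, it satisfies
\[\lim_{\e\downarrow0}\e^{1+2\g}C_\e=c_{\g,\rho}:=\frac1{4\pi^2}\int_{\R^2}\frac{|q|^{2\g}|\hat\rho(q^2r,q)|^2}{1+r^2}\,drdq\in(0,\infty).\]
\end{prop}

\begin{proof}
Let $\Phi(c)$ be the total mass of $m$. By Lemma \ref{lem:chain} with $p=2$, it is a uniformly convergent series of polynomials on $[-\sigma,\sigma]$, and hence continuous. The covariance $R(z)=\E[\zeta(z)\zeta(0)]$ vanishes for $|t|\ge\delta$. Separating the terms $k=0,1$, we therefore get
\begin{align}\label{eq:Phi}
\Phi(c)=-c+\int PR+\delta c^2+O(\sigma\lambda^2),
\end{align}
uniformly in $c$. The function $R$ is even and has Fourier transform $|q|^{2\g}|\hat\rho(\e^2\omega,\e q)|^2$. Since $\frac12e^{-q^2|t|}=\frac1{2\pi}\int e^{-iq^2rt}(1+r^2)^{-1}dr$, it follows that
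\[\int PR=\e^{-2\g}\sum_{q\in2\pi\Z}g(\e q),\qquad g(q)=\frac{|q|^{2\g}}{2\pi}\int_\R\frac{|\hat\rho(q^2r,q)|^2}{1+r^2}dr.\]
The function $g$ is continuous, nonnegative and rapidly decreasing, and it is not identically zero because $\hat\rho(0,0)=1$. Convergence of Riemann sums gives $\int PR=(c_{\g,\rho}+o(1))\sigma\lambda$, where $\sigma\lambda=\e^{-1-2\g}$.

Uniformly on the interval $0\le c\le2c_{\g,\rho}\sigma\lambda$, equation \eqref{eq:Phi} now reads $\Phi(c)=-c+(c_{\g,\rho}+o(1))\sigma\lambda$. So $\Phi$ changes sign there. Its smallest zero $C_\e$ in this interval has the stated asymptotics.
\end{proof}

From now on $c=C_\e$.

\section{Stochastic estimates}\label{sec:est}

Let $w$ be $(-\frac\delta2)$-adapted with $\wn{w}_T<\infty$. For $z=(r,x)$, the variable $w(z-y_k)$ depends only on the noise before time $r-s_k-\frac\delta2$. All factors of $X_\y(z)$ depend only on the noise after that time. By independence and \eqref{eq:XB}, we have for $z\in\Lambda_t$
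\begin{align}\label{eq:indep}
\begin{split}
\|X_\y(z)w(z-y_k)\|_p&\le B(\y)\wn{w}_t,\\
\|X_\y^i(z)w(z-y_k)\|_p&\le\sigma^{-1}B(\y)\wn{w}_t.
\end{split}
\end{align}
By Lemma \ref{lem:chain}, the sum and the integrals in \eqref{eq:M} thus converge absolutely in $L^p(\Omega)$, uniformly on $\Lambda_T$. Centering each $X_\y$ gives
\begin{align}\label{eq:split}
Mw=\zeta w+m*w+Nw,
\end{align}
where
\[Nw(z)=\sum_{k\ge1}\int\big(X_\y(z)-\E X_\y(z)\big)w(z-y_k)\,\mu_k(d\y).\]

\begin{prop}\label{prop:est}
Let $w$ be as above, and put $\check\rho_\e(z)=\rho_\e(-z)$. Then
\begin{align}\label{eq:noise}
P*(\zeta w)(z)=J\big(\check\rho_\e*(G_zw)\big)\qquad(z\in\Lambda_T),
\end{align}
and for all $t\le T$,
\begin{align}
[P*(\zeta w)]_t&\lesssim\wn{w}_t,\label{eq:est1}\\
[P*m*w]_t&\lesssim\e^{\beta-\g}\wn{w}_t,\label{eq:est2}\\
[P*Nw]_t&\lesssim\e^{\frac12-2\g}\wn{w}_t.\label{eq:est3}
\end{align}
\end{prop}

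\begin{proof}
Let $z_1,z_2\in\Lambda_t$, $G=G_{z_1}-G_{z_2}$ and $\ell=\|z_1-z_2\|_\s$.

\emph{The noise.} Convolution with $\check\rho_\e$ looks at most $\frac\delta2$ into the future, so $\check\rho_\e*(G_zw)$ is $0$-adapted. Writing $\zeta=\xi*\pa_x^\g\rho_\e$ and applying the stochastic Fubini theorem gives \eqref{eq:noise}. This convolution has norm at most $\|\rho\|_{L^1}$ on $\cH$, so \eqref{eq:est1} follows from \eqref{eq:J}.

\emph{The mean.} Put $f=P*w$. Since $m$ is even in $x$ and has total mass zero,
\[P*m*w=\int\Delta_yf\,m(dy).\]
The first bound in \eqref{eq:L1} shows that $f$ is Lipschitz from $((-\infty,t]\times\T,\|\cdot\|_\s)$ to $L^p(\Omega)$, with constant $O(\wn{w}_t)$. The second gives $\|\Delta_yf(z)\|_p\lesssim\|y\|_\s^b\wn{w}_t$ on $\Lambda_t$. Hence
\[\|\Delta_yf(z_1)-\Delta_yf(z_2)\|_p\lesssim\big(\ell\wedge\|y\|_\s^b\big)\wn{w}_t\le\ell^\theta\|y\|_\s^{b(1-\theta)}\wn{w}_t.\]
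As $2(1-\theta)=1+2\beta$, we can choose $b<2$ with $b(1-\theta)=1+\beta+\g$. Now \eqref{eq:m} gives \eqref{eq:est2}.

\emph{The remainder.} Fix a chain $\y$ of length $k\ge1$, and write $z=(r,x)$ and $z'=(r',x')$. Apply \eqref{eq:co} to $X_\y(z)$, with $g_i(z')=\phi(z-y_i-z')$. Each $g_i$ vanishes for $r'<r-s_k-\frac\delta2$. So $w(z-y_k)$ can be moved inside the It\^o integral and inside the conditional expectation. By the stochastic Fubini theorem,
\[\int G(z)\big(X_\y(z)-\E X_\y(z)\big)w(z-y_k)\,dz=\int H_\y\,d\xi,\]
where
\[H_\y(z')=\sum_{i=0}^k\int G(z)\,\phi(z-y_i-z')\,\E\big[X_\y^i(z)w(z-y_k)\,\big|\,\cF_{r'}\big]\,dz.\]
By \eqref{eq:indep}, each conditional expectation has $L^p(\Omega)$ norm at most $\sigma^{-1}B(\y)\wn{w}_t$. Thus \eqref{eq:bdg} and Young's inequality give
\[\Big\|\int H_\y\,d\xi\Big\|_p\lesssim(k+1)\|G\|_{L^2}\|\phi\|_{L^1}\sigma^{-1}B(\y)\wn{w}_t,\]
with a constant independent of $k$ and $\y$. We have $\|G\|_{L^2}\lesssim\ell^\theta$ by \eqref{eq:L2}, and $\|\phi\|_{L^1}\lesssim\e^{-\g}$. Integrating over $\y$ by Lemma \ref{lem:chain} and summing over $k$, we obtain
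\[[P*Nw]_t\lesssim\e^{-\g}\sum_{k\ge1}(k+1)(A\lambda)^k\wn{w}_t\lesssim\e^{-\g}\lambda\wn{w}_t.\]
This is \eqref{eq:est3}.
\end{proof}

\section{Convergence of the solutions}\label{sec:conv}

Let $u=\bar u+v$ be the solution from Proposition \ref{prop:ito}.

\begin{prop}\label{prop:conv}
For all $p<\infty$ and $0<\eta<\frac12-\g$, we have $\E\|v_\e-v\|_{\cC_\s^\eta(\Lambda_T)}^p\to0$ as $\e\downarrow0$.
\end{prop}

\begin{proof}
We may choose $\theta$ and increase $p$ so that $\eta<\theta-3/p$. By \eqref{eq:kol}, it suffices to show that $[v_\e-v]_T\to0$.

Put $I_\e w=P*Mw$. By Proposition \ref{prop:est} and \eqref{eq:S}, the operator $I_\e S$ on $\cX^{\delta/2}$ satisfies the assumption of Lemma \ref{lem:inverse}(2), with $\Gamma$ independent of $\e$. Both $v_\e$ and $v$ belong to $\cX^{\delta/2}$, and Lemma \ref{lem:resum} gives
\[(1-I_\e S)(v_\e-v)=I_\e w-Iu=:e_\e,\qquad\text{where }w=\bar u+Sv.\]
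Hence $[v_\e-v]_T\lesssim[e_\e]_T$.

By \eqref{eq:S}, $\wn{w-u}_T\to0$. For fixed $z\in\Lambda_T$, \eqref{eq:split}, Proposition \ref{prop:est} and \eqref{eq:J} give
\[\|e_\e(z)\|_p\lesssim\|\check\rho_\e*(G_zu)-G_zu\|_\cH+\wn{w-u}_T+\e^{\beta-\g}+\e^{\frac12-2\g}.\]
This tends to zero, because $G_zu\in\cH$ and $\check\rho_\e$ is an approximate identity. Proposition \ref{prop:est} also shows that $[e_\e]_T$ is bounded. Since $e_\e$ does not depend on $\theta$, the same is true with $\theta$ replaced by some $\theta'\in(\theta,\frac12-\g)$. Thus the maps $e_\e:\Lambda_T\to L^p(\Omega)$ are bounded in the $\theta'$-H\"older norm and tend to zero pointwise. They therefore tend to zero uniformly, and $[e_\e]_T\to0$ by interpolation.
\end{proof}

\begin{prop}\label{prop:pos}
Almost surely, $\min_{\Lambda_T}u>0$.
\end{prop}

\begin{proof}
Let $n\ge1$ and $t_j=jT/n$. For $0\le j<n$, let $U_j$ solve the equation in \eqref{eq:ue} on $[t_j,t_{j+1}]\times\T$ with $U_j(t_j,\cdot)=1$. By stationarity, $\sup|U_j-1|$ has the same law as $\sup_{\Lambda_{T/n}}|v_\e|$ in the case $h_0=0$. The latter is at most $(T/n)^{\eta/2}\|v_\e\|_{\cC_\s^\eta(\Lambda_T)}$. Proposition \ref{prop:conv} with $p\ge4/\eta$ and Markov's inequality give
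\[\Prob\big(\min U_j<\tfrac12\big)\lesssim n^{-2},\]
uniformly in $j$, $n$ and small $\e$. By the comparison principle, $u_\e\ge U_j\min_xu_\e(t_j,x)$ on $[t_j,t_{j+1}]\times\T$. A union bound over $j$ yields
\[\Prob\Big(\min_{\Lambda_T}u_\e<2^{-n}\min_\T e^{h_0}\Big)\lesssim n^{-1}.\]
By Proposition \ref{prop:conv}, the same bound holds for $u$. Let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $C_\e$ from Proposition \ref{prop:const} for small $\e$, and arbitrarily otherwise. A function $h_\e$ is a classical solution of \eqref{eq:kpze} if and only if $e^{h_\e}$ solves \eqref{eq:ue}. So $h_\e=\log u_\e$, which proves (1). Propositions \ref{prop:ito} and \ref{prop:pos} prove (2).

The function $\bar u$ is continuous on $\Lambda_T$ and smooth for $t>0$. By Proposition \ref{prop:conv}, $u_\e\to u$ in probability in $C(\Lambda_T)$, and in $\cC_\s^\eta([t_0,T]\times\T)$ for each $t_0>0$. In both spaces the logarithm is continuous on the open set of strictly positive functions, as one sees from
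\[\log f-\log g=(f-g)\int_0^1\frac{dr}{g+r(f-g)}.\]
Since $u$ belongs to this set almost surely, (3) follows.
\end{proof}

\begin{rem}
The assumption $\g<\frac14$ was used twice: to choose $\beta$ with $\g<\beta<\frac12-\beta$, and to make the factor $\e^{\frac12-2\g}$ in \eqref{eq:est3} small. This factor is the inverse of the coupling constant with which Gerencs\'er and Toninelli \cite{GeTo} obtain a new noise in the limit when $\g>\frac14$.
\end{rem}

\end{document}
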